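\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mE}{\mathbb E}
\newcommand{\mF}{\mathbb F}
\newcommand{\mcR}{\mathcal R}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Weakly polynomial functions]{A short proof of the extension theorem for weakly polynomial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a finite or algebraically closed field, and let $X\subset k^n$ be cut out by a bounded number of polynomials of degree $\le d$ forming a family of high rank. Kazhdan and Ziegler proved that, if $|k|>ad$, a function on $X$ which is a polynomial of degree $\le a$ on every affine subspace of $X$ comes from a polynomial of degree $\le a$ on $k^n$. We give a short proof, which works in every characteristic and needs only $|k|>a+1$.

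The main observation is that the problem is easy on the graph of a multilinear map. One exponential sum estimate carries this over to all sections of $X$ of bounded dimension, and division with remainder glues the resulting extensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. Vector spaces are finite-dimensional over $k$, and equalities between polynomials are meant coefficientwise. For $m\le M$ we identify $k^m$ with $k^m\times\{0\}\subset k^M$.

Throughout, $a,c,d\ge1$ and $1\le d_1,\dots,d_c\le d$ are given integers. A \emph{family} on a vector space $V$ is a tuple $\bar P=(P_1,\dots,P_c)$ of polynomials with $\deg P_s\le d_s$. We write $X_{\bar P}\subset V$ for its set of common zeros and $(\bar P)$ for the ideal it generates.

\begin{definition}
A function $f:X\to k$ on a subset $X\subset V$ is \emph{weakly polynomial} of degree $\le a$ if it is given by a polynomial of degree $\le a$ on each affine subspace contained in $X$.
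\end{definition}

In this case $f\circ\phi$ is weakly polynomial of degree $\le a$ on $\phi^{-1}(X)$ for every affine map $\phi$ into $V$.

\begin{definition}[Rank]\label{def-rank}\leavevmode
\begin{enumerate}
\item The \emph{Schmidt rank} $r_e(P)$ of a polynomial $P$ of degree $\le e$ is the least $r$ for which $P$ is a sum of $r$ products of two polynomials of degree $<e$.
\item The \emph{partition rank} $\pr(A)$ of a multilinear form $A$ is the least $r$ for which $A$ is a sum of $r$ products of two multilinear forms in complementary non-empty sets of arguments. Both ranks are infinite if there is no such $r$.
\item For a family $\bar P$, let $\tilde P_s$ be the multilinear form $\Delta_{h_1}\cdots\Delta_{h_{d_s}}P_s$, where $\Delta_hP(x)=P(x+h)-P(x)$. We put
\[
r(\bar P)=\min\, r_e\Big(\sum_{d_s=e}\lambda_sP_s\Big),\qquad
\pr(\bar P)=\min\,\pr\Big(\sum_{d_s=e}\lambda_s\tilde P_s\Big),
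\]
the minima being over all $e$ and all non-zero vectors $(\lambda_s)_{d_s=e}$.
\end{enumerate}
\end{definition}

We prove the following statement.

\begin{theorem}\label{main}
There is an integer $C=C(d)$ with the following property. Let $k$ be algebraically closed, or finite with $|k|>a+1$, and let $\bar P$ be a family on $V$ with $\pr(\bar P)\ge C(ac)^C$. Then every weakly polynomial function of degree $\le a$ on $X_{\bar P}$ is the restriction of a polynomial of degree $\le a$ on $V$.
\end{theorem}

It contains the theorem of Kazhdan and Ziegler, both for hypersurfaces and for complete intersections \cite[Theorems 1.7 and 1.13]{kz}.

\begin{corollary}\label{kzthm}
Let $k$ be finite or algebraically closed, of characteristic $0$ or $>d$, with $|k|>ad$. Then the conclusion of Theorem \ref{main} holds whenever $r(\bar P)>C(ac)^C$.
\end{corollary}

\begin{proof}
If $d=1$ then $X_{\bar P}$ is empty or an affine subspace, and there is nothing to prove. If $d\ge2$ then $|k|>2a\ge a+1$. A combination $\sum_{d_s=e}\lambda_sP_s$ differs from $\frac1{e!}\sum_{d_s=e}\lambda_s\tilde P_s(x,\dots,x)$ by a polynomial of degree $<e$. Hence $r(\bar P)\le\pr(\bar P)+1$, and Theorem \ref{main} applies.
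\end{proof}

The assumption that $k$ is finite or algebraically closed is made in the abstract of \cite{kz} and in the published version \cite{kz-gafa}. It is not repeated in the wording of \cite[Theorem 1.7]{kz}, but it cannot simply be dropped.

\begin{example}
Let $k=\mathbb C(t_1,\dots,t_n)$ and $P=x_0^2+\sum_{i=1}^nt_ix_i^2-1$, so that $r_2(P)>n/2$. The quadratic part of $P$ is anisotropic, so the infinite set $X_P$ contains no line. Thus all functions on $X_P$ are weakly polynomial, while those that extend form a finite-dimensional space.
\end{example}

The proof of Theorem \ref{main} has three steps. The first is elementary and does not involve rank: every family is a section of a slightly larger one, whose zero set is the graph of a multilinear map. For $m\ge0$ we write
\[
m'=d(m+1)+c.
\]

\begin{proposition}\label{graph}
Let $|k|>a$. Every family $\bar Q$ on $k^m$ extends to a family $\bar Q'$ on $k^{m'}$ with the following properties.
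\begin{enumerate}
\item A weakly polynomial function of degree $\le a$ on $X_{\bar Q'}$ agrees on $X_{\bar Q}$ with a polynomial of degree $\le a$.
\item If a polynomial of degree $\le a$ vanishes on $X_{\bar Q'}$, then its restriction to $k^m$ lies in $(\bar Q)$.
\end{enumerate}
\end{proposition}

The second step finds copies of $\bar Q'$ in a family of high rank. A given section need not lie in such a copy, but it can be moved along a line to sections that do. This is the only step that uses the rank, or that $k$ is finite or algebraically closed.

\begin{proposition}\label{move}
There is an integer $C_1=C_1(d)\ge1$ such that the following holds with $\rho(M)=C_1(cM)^{C_1}$. Let $k$ be finite or algebraically closed, let $M\ge1$, and let $\bar P$ be a family on $V$ with $\pr(\bar P)\ge\rho(M)$. Let $0\le m\le M$, let $\phi:k^m\to V$ be affine, let $\bar Q'$ be a family on $k^M$ extending $\bar P\circ\phi$, and let $S\subset k\setminus\{0\}$ be finite. Then there is an affine map $\psi:k^m\to V$ such that
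\begin{enumerate}
\item $\bar P(\phi(u)+t\psi(u))=\bar P(\phi(u))$ as polynomials in $t$ and $u$;
\item for each $t\in S$, the map $\phi+t\psi$ extends to an affine map $\theta_t:k^M\to V$ with $\bar P\circ\theta_t=\bar Q'$.
\end{enumerate}
\end{proposition}

Together these give control of all sections of bounded dimension.

\begin{corollary}\label{local}
Let $k$ be as in Theorem \ref{main}, let $\pr(\bar P)\ge\rho(m')$ and $X=X_{\bar P}$, and let $\phi:k^m\to V$ be affine.
\begin{enumerate}
\item If $f$ is weakly polynomial of degree $\le a$ on $X$, then $f\circ\phi$ agrees on $\phi^{-1}(X)$ with a polynomial of degree $\le a$.
\item The image of $\phi$ lies in an affine subspace $E\subset V$, spanned by at most $(a+1)(m'+1)$ points, such that $G\circ\phi\in(\bar P\circ\phi)$ for every polynomial $G$ of degree $\le a$ vanishing on $X\cap E$.
\end{enumerate}
\end{corollary}

\begin{proof}
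Choose a set $S$ of $a+1$ non-zero elements of $k$. By Lagrange interpolation there are $\gamma_t\in k$ such that
\begin{equation}\label{lagrange}
p(0)=\sum_{t\in S}\gamma_t\,p(t)\qquad\text{whenever }\deg p\le a.
\end{equation}
Put $\bar Q=\bar P\circ\phi$. Take $\bar Q'$ from Proposition \ref{graph}, and then $\psi$ and $\theta_t$ from Proposition \ref{move}.

(1) For $u\in\phi^{-1}(X)=X_{\bar Q}$ the line $t\mapsto\phi(u)+t\psi(u)$ lies in $X$. So $f(\phi(u))=\sum_t\gamma_tf(\theta_t(u))$. Each $f\circ\theta_t$ is weakly polynomial of degree $\le a$ on $X_{\bar Q'}$, and therefore agrees on $X_{\bar Q}$ with a polynomial of degree $\le a$.

(2) Let $E$ be the affine span of the images of the $\theta_t$. It contains the image of $\phi$, since $\sum_t\gamma_t=1$ and $\phi=\sum_t\gamma_t(\phi+t\psi)$. If $G$ vanishes on $X\cap E$, then $G\circ\theta_t$ vanishes on $X_{\bar Q'}$, so $G\circ(\phi+t\psi)\in(\bar Q)$ for all $t\in S$. Now \eqref{lagrange} gives $G\circ\phi\in(\bar Q)$.
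\end{proof}

The third step glues the local extensions. These are not unique, so we replace them by their remainders modulo $\bar P$. On a space $k^c\times k^n$ with coordinates $(w,u)$, call a family $\bar Q$ \emph{monic} if each $Q_s-w_s^{d_s}$ has total degree $<d_s$ in $w$. Call a polynomial \emph{reduced} if it has degree $<d_s$ in $w_s$ for every $s$. We need two standard facts.

\begin{lemma}\label{standard}\leavevmode
\begin{enumerate}
\item Let $\bar Q$ be monic. Every polynomial of degree $\le a$ is congruent modulo $(\bar Q)$ to a reduced one of degree $\le a$. The only reduced polynomial in $(\bar Q)$ is $0$.
\item Let $|k|>a$. If a function $V\to k$ is a polynomial of degree $\le a$ on every affine subspace of dimension $\le2$, then it is one on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} assuming Propositions \ref{graph}, \ref{move} and Lemma \ref{standard}]
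Put $N=(a+1)((c+2)'+1)$ and $M=(2N)'$. Since $M=O_d(ac)$, we can choose $C$ so that $\pr(\bar P)\ge\rho(M)$. Let $f$ be weakly polynomial of degree $\le a$ on $X=X_{\bar P}$.

We first choose coordinates. Proposition \ref{move}, with $m=0$, $\phi=0$ and $S=\{1\}$, gives an affine map $\theta:k^c\to V$ with $P_s(\theta(w))=P_s(0)+w_s^{d_s}$ for all $s$. It is injective, because $\theta(w)=\theta(0)$ forces $w=0$. Take affine coordinates $V=k^c\times k^n$ in which $\theta(w)=(w,0)$. Since $\deg P_s\le d_s$, the family $\bar P$ is then monic. The space $\mcR$ of reduced polynomials of degree $\le a$ on $V$ has the following two properties.

\smallskip
\emph{Existence: for every affine subspace $E$ of dimension $\le2N$, some element of $\mcR$ agrees with $f$ on $X\cap E$.} Indeed, apply Corollary \ref{local}(1) to a parametrization of $E$, extend the resulting polynomial from $E$ to $V$, and reduce it modulo $(\bar P)$.

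\smallskip
\emph{Uniqueness: every affine subspace $L$ of dimension $\le2$ lies in an affine subspace $L^+$, spanned by at most $N$ points, such that any $G\in\mcR$ vanishing on $X\cap L^+$ vanishes on $L$.} Indeed, let $\pi:k^2\to k^n$ be an affine map onto the projection of $L$. The image of $\phi(w,u)=(w,\pi(u))$ contains $L$. Let $L^+$ be the subspace attached to $\phi$ by Corollary \ref{local}(2). Then $G\circ\phi$ is reduced and lies in the ideal of the monic family $\bar P\circ\phi$, so it is $0$.

\smallskip
For every such $L$, points included, choose $F_L\in\mcR$ agreeing with $f$ on $X\cap L^+$. Define
\[
F(x)=F_{\{x\}}(x),\qquad x\in V.
\]
Then $F=f$ on $X$, because $x\in\{x\}^+$. Given $x\in L$, existence provides a single $G\in\mcR$ agreeing with $f$ on both $X\cap L^+$ and $X\cap\{x\}^+$. Uniqueness, applied to $G-F_{\{x\}}$ and to $G-F_L$, gives $F(x)=G(x)=F_L(x)$. So $F=F_L$ on $L$, and $F$ is a polynomial of degree $\le a$ by Lemma \ref{standard}(2).
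\end{proof}

\begin{remark}
Earlier cases of the theorem are $a<d$ \cite{kz-splines} and $a=d=2$ \cite{kz-quad}. A multilinear analogue is due to Gowers and Mili\'cevi\'c \cite{gm}. Arbitrary characteristic and effective bounds were obtained in \cite{kz-gafa}, for $|k|>ad$. The survey \cite{kz-survey} also discusses number fields, which we do not consider.

The proof in \cite{kz,kz-gafa,kz-survey} first treats the hypersurface $\sum_i\prod_jx_{ij}=0$, by decomposing functions under a finite torus and analysing the characters that occur. It then embeds this hypersurface in $X$ and extends one hyperplane at a time, by induction on the dimension and on $a$. In \cite{kz} the inductive step rests on a testing theorem for varieties from \cite{kz-splines} and on a second counting argument. The present proof needs no character analysis, no testing theorem, no second count and neither of these inductions.
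\end{remark}

\begin{remark}
Several ingredients are borrowed. Lowering the degree by dilations appears at the end of \cite[\S2]{kz}. The count in Section \ref{sec-move} is a relative form of the universality theorem \cite[Theorem 1.11]{kz}. It is proved by differencing as in \cite{kz-gafa}, and is close in spirit to \cite[Proposition B.3]{kz}. The passage to algebraically closed fields follows \cite[Appendix C]{kz}. Recovering a value by interpolation along a random line is the usual self-correction of polynomials (see \cite{rs}), and Lemma \ref{standard}(2) for finite fields is in \cite{kr}. The use of graphs, the moving argument and the gluing are, as far as we know, new to this problem.
\end{remark}

\section{Proof of Proposition \ref{graph} and Lemma \ref{standard}}

Both proofs use the following observation.

\begin{claim}\label{truncate}
Let $|k|>a$. Let $g:U_1\times\dots\times U_l\to k$ be a polynomial of degree $\le a$ in each $y_j\in U_j$ when the other arguments are fixed. Then there is a polynomial $G$ of total degree $\le a$ such that $g(y)=G(y)$ at every point $y$ for which
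\[
(t_1,\dots,t_l)\mapsto g(t_1y_1,\dots,t_ly_l)
\]
is a polynomial of degree $\le a$ on $k^l$.
\end{claim}

\begin{proof}
The polynomial functions $h$ of degree $\le a$ on $U_j$ form a finite-dimensional space. So they satisfy an interpolation formula $h=\sum_ih(p_i)e_i$, with fixed points $p_i\in U_j$ and fixed polynomials $e_i$ of degree $\le a$. Applying this to each argument of $g$ in turn, we get
\[
g=\sum_{\nu\in\{0,\dots,a\}^l}g_\nu,
\]
where $g_\nu$ is a polynomial, homogeneous of degree $\nu_j$ in $y_j$. Thus
\[
g(t_1y_1,\dots,t_ly_l)=\sum_\nu g_\nu(y)t^\nu .
\]
A polynomial of degree $<|k|$ in each variable is determined by its values. So at the points in question $g_\nu(y)=0$ whenever $|\nu|:=\sum_j\nu_j>a$. Take $G=\sum_{|\nu|\le a}g_\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{graph}]
Let $U=(k^{m+1})^d$, with points $y=(y_1,\dots,y_d)$, where $y_j=(y_{j,0},\dots,y_{j,m})$. Putting $u_0=1$, write each monomial of $Q_s$ as $u_{i_1}\cdots u_{i_{d_s}}$, and replace it by $y_{1,i_1}\cdots y_{d_s,i_{d_s}}$. This gives a form $T_s$ on $U$, multilinear in $y_1,\dots,y_{d_s}$. On the $m'$-dimensional space $U\times k^c$ define
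\[
Q'_s(y,z)=T_s(y)-z_s .
\]
Then $X_{\bar Q'}$ is the graph of $\bar T=(T_1,\dots,T_c)$. The affine embedding
\[
\iota(u)=\big((1,u),\dots,(1,u);\,0\big)
\]
satisfies $\bar Q'\circ\iota=\bar Q$, and in suitable affine coordinates it is the inclusion $k^m\subset k^{m'}$.

(1) Let $f$ be weakly polynomial of degree $\le a$ on the graph, and put $g(y)=f(y,\bar T(y))$. The map $y\mapsto(y,\bar T(y))$ is affine in each $y_j$, so Claim \ref{truncate} applies to $g$ and gives a polynomial $G$. If $\bar T(y)=0$, then $t\mapsto(t_1y_1,\dots,t_dy_d;0)$ is a linear map from $k^d$ into the graph. Hence $f(y,0)=g(y)=G(y)$. All points of $\iota(X_{\bar Q})$ are of this form.

(2) Let $G(y,z)$ have degree $\le a$ and vanish on the graph. The polynomial $G(y,\bar T(y))$ vanishes on $U$ and has degree $\le a<|k|$ in each variable, so it is zero. Therefore
\[
G(y,0)=G(y,0)-G(y,\bar T(y))\in(\bar T),
\]
and substituting $y_j=(1,u)$ gives $G\circ\iota\in(\bar Q)$.
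\end{proof}

\begin{proof}[Proof of Lemma \ref{standard}]
(1) For $c=1$ this is Euclidean division in $w_1$. In general, replacing a factor $w_s^{d_s}$ of a monomial by $w_s^{d_s}-Q_s$ lowers its degree in $w$ and does not raise its total degree. Repeating this proves the first assertion.

For the second, order monomials by their degree in $w$, breaking ties lexicographically. The leading monomials $w_s^{d_s}$ of the $Q_s$ are pairwise coprime, so $\bar Q$ is a Gr\"obner basis \cite[Chapter 2, \S9]{clo}. That is, the leading monomial of any non-zero element of $(\bar Q)$ is divisible by some $w_s^{d_s}$.

(2) If $\dim V>2$, write $V=U_1\times U_2$ with both factors non-zero. By induction on the dimension, the function is a polynomial of degree $\le a$ in each of the two arguments. The condition in Claim \ref{truncate} holds at every point by hypothesis.
\end{proof}

\section{Proof of Proposition \ref{move}}\label{sec-move}

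Here $k=\mF_q$; algebraically closed fields are treated in Appendix \ref{closed}. We show that almost all $\psi$ admit the required extensions, while the solutions of (1) are too numerous to be all exceptional.

Fix a non-trivial additive character $\chi$ of $k$, write $\mE$ for the average, and put
\[
K=c(M+1)^d,\qquad \sigma=(d^2+1)K+1 .
\]
By Theorem \ref{bias} we can choose $C_1$ so that $\pr(\bar P)\ge\rho(M)$ implies
\begin{equation}\label{small}
\mE_{h\in V^e}\,\chi\Big(\sum_{d_s=e}\lambda_s\tilde P_s(h)\Big)\le q^{-2^d\sigma}
\end{equation}
for all $e$ and all non-zero $(\lambda_s)_{d_s=e}$. (For $e=1$ the average is $0$.)

Put $u_0=1$ and identify $x=(x_0,\dots,x_M)\in V^{M+1}$ with the affine map $u\mapsto\sum_{j=0}^Mu_jx_j$ on $k^M$. Write
\[
P_s\Big(\sum_ju_jx_j\Big)=\sum_{|\nu|\le d_s}A_{s,\nu}(x)u^\nu,\qquad
Q'_s(u)=\sum_{|\nu|\le d_s}b_{s,\nu}u^\nu .
\]
There are at most $K$ pairs $(s,\nu)$. Let $J$ be the set of those for which $u^\nu$ involves some $u_j$ with $j>m$. Call an affine map $k^m\to V$ \emph{good} if it has an extension $x$ with $A_{s,\nu}(x)=b_{s,\nu}$ for all $(s,\nu)\in J$, and \emph{bad} otherwise.

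\begin{claim}\label{good}
The proportion $\beta$ of bad maps is at most $q^{-d^2K-1}$.
\end{claim}

\begin{proof}
Let $B\subset V^{M+1}$ be the set of $x$ whose restriction $(x_0,\dots,x_m)$ is bad. For $\lambda\in k^J$ put $R_\lambda=\sum_J\lambda_{s,\nu}(A_{s,\nu}-b_{s,\nu})$. No $x\in B$ solves all the equations indexed by $J$, so
\[
\sum_{\lambda\in k^J}\mE_x1_B(x)\chi(R_\lambda(x))=0 .
\]
The term $\lambda=0$ equals $\beta$. It suffices to bound every other term by $q^{-\sigma}$, since then $\beta\le q^{K-\sigma}$.

Given $\lambda\ne0$, choose $(s_0,\mu)\in J$ with $\lambda_{s_0,\mu}\neq0$ and $e=d_{s_0}$ as large as possible. Write $u^\mu=u_{j_1}\cdots u_{j_e}$, where $0\le j_i\le M$ and $j_1>m$. For $h_1,\dots,h_e\in V$, let $D_i$ be the difference operator associated with the translation $x_{j_i}\mapsto x_{j_i}+h_i$. It acts on $P_s(\sum_ju_jx_j)$ through $\Delta_{u_{j_i}h_i}$, so
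\[
D_1\cdots D_e\,P_s\Big(\sum_ju_jx_j\Big)=
\begin{cases}
u^\mu\,\tilde P_s(h_1,\dots,h_e)&\text{if }d_s=e,\\
0&\text{if }d_s<e.
\end{cases}
\]
Comparing coefficients in $u$ and using the maximality of $e$, we obtain
\[
D_1\cdots D_eR_\lambda=\sum_{d_s=e}\lambda_{s,\mu}\tilde P_s(h_1,\dots,h_e).
\]
Since $1_B$ does not depend on $x_{j_1}$, the Cauchy--Schwarz inequality gives
\[
\big|\mE_x1_B\,\chi(R_\lambda)\big|^2\le\mE_{(x_j)_{j\neq j_1}}\big|\mE_{x_{j_1}}\chi(R_\lambda)\big|^2=\mE_{x,h_1}\chi(D_1R_\lambda).
\]
Applying it in the same way to $x_{j_2},\dots,x_{j_e}$, and then using \eqref{small}, we get
\[
\big|\mE_x1_B\,\chi(R_\lambda)\big|^{2^e}\le\mE_{x,h_1,\dots,h_e}\chi(D_1\cdots D_eR_\lambda)\le q^{-2^d\sigma}.
\]
As $e\le d$, this is the required bound.
\end{proof}

Condition (1) of the Proposition says that the coefficients of $t^iu^\nu$, $1\le i\le d$, in the polynomials $P_s(\phi(u)+t\psi(u))$ vanish. These are at most $dK$ equations of degree $\le d$ in $\psi$, and $\psi=0$ is a solution. By Theorem \ref{warning}, the solutions make up a proportion at least $q^{-d^2K}$ of all affine maps $\psi$.

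For $t\neq0$ the map $\psi\mapsto\phi+t\psi$ is a bijection. By Claim \ref{good}, the proportion of $\psi$ for which $\phi+t\psi$ is bad for some $t\ne0$ is at most
\[
(q-1)q^{-d^2K-1}<q^{-d^2K}.
\]
So there is a solution $\psi$ of (1) with $\phi+t\psi$ good for all $t\ne0$. Let $\theta_t$ be an extension as in the definition of a good map. The coefficients of $\bar P\circ\theta_t$ and $\bar Q'$ indexed by $J$ agree by construction. The others agree because both families restrict to $\bar P\circ\phi$ on $k^m$. This proves (2). \qed

\appendix

\section{Counting tools}

Section \ref{sec-move} quotes two results. The first is the relation between bias and rank, on which the proof in \cite{kz} also rests. It goes back to \cite{gt,kl,bl}. We use the form proved by Mili\'cevi\'c \cite{mi}; see also \cite{ja}. Any bound independent of $q$ would give Theorem \ref{main} with some threshold $r(a,c,d)$.

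\begin{theorem}[Bias and rank]\label{bias}
For every $e\ge2$ there is $D=D(e)$ such that the following holds for every finite field $\mF_q$, every non-trivial additive character $\chi$, and every $\tau\ge0$. If an $e$-linear form $A$ on an $\mF_q$-vector space satisfies $\mE_h\chi(A(h))\ge q^{-\tau}$, then $\pr(A)\le D(\tau+1)^D$.
\end{theorem}

\begin{theorem}[Warning \cite{wa}]\label{warning}
If a system of polynomials on $\mF_q^n$, with degrees summing to at most $\delta$, has a common zero, then it has at least $q^{n-\delta}$ common zeros.
\end{theorem}

\section{Algebraically closed fields}\label{closed}

It remains to prove Proposition \ref{move} for these fields. Fix $\dim V$, $m$, $M$ and $|S|$. The Proposition is then a first-order sentence in the language of rings. Its variables are the elements of $S$ and the coefficients of $\bar P$, $\bar Q'$, $\phi$, $\psi$ and the $\theta_t$. The condition $\pr(\bar P)\ge\rho(M)$ denies the existence of decompositions of finitely many shapes.

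This sentence holds in $\bar\mF_p$ for every prime $p$. Indeed, the data are defined over a finite subfield, over which the rank is at least as large, and the polynomial identities found there persist in $\bar\mF_p$. By the Lefschetz principle \cite[\S2.2]{ma}, a sentence true in every $\bar\mF_p$ is true in every algebraically closed field. \qed

\end{document}
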